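\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\LL}{\mathfrak L}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Preparing thermal distributions of arbitrary Ising models\\
by shaping a uniform transverse field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isolated Ising simulator that is driven diabatically by a transverse field
sometimes ends with nearly thermal populations. Numerical work found this for
ferromagnets but not for frustrated antiferromagnets, and for general couplings
it has been derived only to first order in the inverse temperature $\beta$. We
prove that a suitably shaped uniform field creates the thermal distribution of
every Ising model, with no bath, ancillas or local control. Let $\Lambda$ be
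the largest total coupling of one spin. For $\beta\Lambda<1/50$, a pulse
sequence whose parameters do not depend on the couplings reaches total
variation error $\epsilon$ on $N$ spins with a number of pulses polynomial in
$N/\epsilon$. The cost for local observables is independent of $N$. This
sequence uses both signs of the Ising Hamiltonian. When the interaction is
always on and has a fixed sign, we show that one smooth ramp is thermal to any
prescribed order in $\beta$ for all couplings, and that a ramp adapted to the
couplings is exactly thermal at any temperature.
\end{abstract}

\section{Introduction}

Ion-trap simulators realize long-range Ising models, but their field ramps are
usually too fast to be adiabatic~\cite{islam}. Lim, Yoshimura and
Freericks~\cite{lim} proposed to use the resulting excitations to create
thermal distributions without a reservoir. They simulated an exponential ramp
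for up to twelve spins and found populations that were nearly thermal for the
ferromagnet but not for the antiferromagnet. They attributed the failure to
frustration and small gaps, and asked whether another ramp shape could do
better. In this work, we show that it can, for all couplings, and we bound the
cost at high temperature.

Several later results bear on this question. Exact Gibbs populations occur in
solvable annealing models with special drivers and equally spaced
levels~\cite{li,yan}. The quantum approximate optimization algorithm
(QAOA)~\cite{farhi} gives approximately Boltzmann populations with one
layer~\cite{diez1}, and a bimodal distribution with several optimized
layers~\cite{diez2}. The closest general result that we know is due to Gyhm,
Kim, Kwon and Baek~\cite{gyhm}. They showed that a fast ramp is thermal to
first order in $\beta$, provided one- and two-spin terms are rescaled relative
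to each other. Their second-order term diverges for the linear ramp, and they
left better schedules open.

More is known when more control is available. Programmable local operations
prepare high-temperature Gibbs states efficiently~\cite{ge,rouze}.
Double-bracket algorithms perform imaginary-time evolution with many-body
reflections, at a depth exponential in the number of steps~\cite{gluza}, or
with an ancilla and postselection~\cite{kolotouros}. A global field can run
general computations when the Ising model is built for that
purpose~\cite{werner}. For a given Ising model, a global field reaches a ground
state exactly after finitely many steps, with no bound on their
number~\cite{tsvel}. Here the Ising model is given, the field is global, and
the target is a prescribed temperature.

The system is described by ($\hbar=k_B=1$)
\begin{equation}\label{eq:ham}
\mathcal H(t)=H-B(t)X,\qquad
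H=-\sum_{i<j}J_{ij}\sigma_z^{(i)}\sigma_z^{(j)}-\sum_i h_i\sigma_z^{(i)},
\qquad X=\sum_{i=1}^N\sigma_x^{(i)} .
\end{equation}
The real parameters $J_{ij}=J_{ji}$ and $h_i$, which we call the couplings, are
arbitrary. Their scale is
\begin{equation}
\Lambda=\max_i\Big(|h_i|+\sum_{j\ne i}|J_{ij}|\Big).
\end{equation}
The ion chain of Ref.~\cite{lim} has $h_i=0$ and
$|J_{ij}|\approx J_0/|i-j|^\alpha$. For this chain, $\Lambda$ is of the order
of the mean-field ferromagnetic transition temperature, and it stays bounded as
$N$ grows if $\alpha>1$.

\section{Methods}

The spins start in the state $\ket\Omega$ polarized along $+x$. We aim at the
coherent Gibbs state~\cite{somma}
\begin{equation}
\ket{\psi_\beta}
=\frac{e^{-\beta H/2}\ket\Omega}{\|e^{-\beta H/2}\ket\Omega\|}
=\frac1{\sqrt{\mathcal Z}}\sum_\sigma e^{-\beta E(\sigma)/2}\ket\sigma ,
\end{equation}
where $\sigma$ runs over the $z$ configurations and $E(\sigma)$ is the
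eigenvalue of $H$. A measurement along $z$ then gives the Boltzmann
distribution on all $2^N$ configurations. Conserved parities are no obstacle,
because $\ket{\psi_\beta}$ lies in the same symmetry sector as $\ket\Omega$.

We call a state $\ket\psi$ \emph{$\delta$-thermal} if, after a choice of its
overall phase,
\begin{equation}\label{eq:thermal}
\|\psi-\psi_\beta\|\le N\delta
\quad\text{and}\quad
|\langle\psi|O|\psi\rangle-\langle\psi_\beta|O|\psi_\beta\rangle|
\le |Y|\,\|O\|\,\delta
\end{equation}
for every operator $O$ supported on a nonempty set $Y$ of sites. The first
bound implies that the measured distribution is within $N\delta$ of the
Boltzmann distribution in total variation. The second controls the spin
correlation functions uniformly in $N$.

We need three tools: a unitary flow that performs the imaginary-time evolution,
a norm for pulse sequences that does not refer to the couplings, and a rule for
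multiplying sequences.

\paragraph{The flow.}
Let $Q=(N-X)/2$ count the spins that point along $-x$. Any operator splits into
components $M^{(p)}$ of integer charge $p$, with $[Q,M^{(p)}]=pM^{(p)}$. The
Hamiltonian $H$ has only charges $|p|\le2$. Define
$\eta(M)=\sum_p\operatorname{sgn}(p)M^{(p)}$, and put $\theta_a=2\pi a/5$ for
$a=0,\dots,4$. If $M$ has only charges $|p|\le2$, a discrete Fourier transform
gives
\begin{equation}\label{eq:eta}
\eta(M)=\sum_a c_a\,e^{i\theta_aQ}(-iM)e^{-i\theta_aQ},\qquad
c_a=\tfrac25(\sin\theta_a+\sin2\theta_a),
\end{equation}
where $\sum_a|c_a|=\frac85\sin\frac{2\pi}5<\frac85$. Let $\mathfrak g$ be the
real Lie algebra generated by $iH$ and $iQ$.

The following is the Toda flow of Symes~\cite{symes} in the form introduced by
Mielke~\cite{mielke}. Knetter and Uhrig~\cite{knetter} made use of the fact
that expansions of such flows have model-independent coefficients. We include
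the short proof.

\begin{lemma}\label{lem:flow}
The equation $U^\dagger U'=-\eta(U^\dagger HU)$, $U(0)=1$, has a real-analytic
solution for all real $s$, which lies in the connected group of $\mathfrak g$.
The operator $U^\dagger HU$ has only charges $|p|\le2$, and
$U(\beta/2)\ket\Omega=\ket{\psi_\beta}$.
\end{lemma}

\begin{proof}
Consider Hermitian operators $M$ with $iM\in\mathfrak g$ and charges
$|p|\le2$. By (\ref{eq:eta}), $\eta(M)\in\mathfrak g$. Write $M^\pm$ for the
parts of positive and negative charge. Then
\[
[\eta(M),M]=2[M^+,M^-]+[M^+-M^-,M^{(0)}]
\]
lies in the same space as $M$. So $M'=[\eta(M),M]$, $M(0)=H$, has an analytic
solution in this space, which is global because $\operatorname{Tr}M^2$ is
conserved. Define $U$ by $U'=-U\eta(M)$. Then $U^\dagger HU$ and $M$ solve the
same linear equation, so they are equal.

Since $Q\ge0$ and its kernel is spanned by $\ket\Omega$, we have
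$M^-\ket\Omega=0$ and
$M^{(0)}\ket\Omega=\langle\Omega|M|\Omega\rangle\ket\Omega$. Hence
$\eta(M)\ket\Omega=(M-\langle\Omega|M|\Omega\rangle)\ket\Omega$. The unit
vector $\phi=U\ket\Omega$ therefore obeys
$\phi'=-(H-\langle\phi|H|\phi\rangle)\phi$, and is a positive multiple of
$e^{-sH}\ket\Omega$.
\end{proof}

\paragraph{The norm.}
Let $\LL=\bigoplus_{m\ge1}\LL_m$ be the free real Lie algebra on
$x_0,\dots,x_4$, graded by degree. We use formal series
$A=\sum_{m\ge1}s^mA_m$ with $A_m\in\LL_m$, and the group $\mathcal G$ of their
exponentials. A physical system is obtained from the substitution
\begin{equation}\label{eq:sub}
x_a\mapsto -i\,e^{i\theta_aQ}He^{-i\theta_aQ},\qquad s=\beta/2 .
\end{equation}
Put $x(\theta)=\sum_a d(\theta-\theta_a)x_a$, with
$d(\theta)=(1+2\cos\theta+2\cos2\theta)/5$. By trigonometric interpolation,
$x(\theta)$ maps to $-ie^{i\theta Q}He^{-i\theta Q}$. The rule
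$R_\varphi x(\theta)=x(\theta+\varphi)$ defines automorphisms of $\LL$, which
correspond to conjugation by $e^{i\varphi Q}$. On $\LL_m$ they have integer
frequencies of modulus at most $2m$. Each $R_{\theta_a}$ permutes the
generators.

A \emph{bracket} of degree one is a generator. A bracket of degree $m\ge2$ is
$T=[T_1,T_2]/m$, where $T_1$ and $T_2$ are brackets whose degrees sum to $m$.
Counting labelled binary trees shows that there are at most $20^m$ brackets of
degree $m$. For $A\in\LL_m$, let $\|A\|$ be the minimum of $\sum_T|c_T|$ over
all representations $A=\sum_Tc_TT$. Each $R_{\theta_a}$ is an isometry, and
\begin{equation}\label{eq:bracket}
\|[A,A']\|\le(j+k)\|A\|\,\|A'\|\qquad(A\in\LL_j,\ A'\in\LL_k).
\end{equation}
For a series, put $\|A\|_\rho=\sum_m\rho^m\|A_m\|$. We call $\rho$ the radius.

An element $W\in\mathcal G$ is determined by the Lie series $DW=sW^{-1}W'$,
which satisfies
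\begin{equation}\label{eq:D}
D(VW)=W^{-1}(DV)W+DW .
\end{equation}
We say that $W$ has \emph{order} $m$ if $DW=O(s^m)$, or equivalently if
$W=1+O(s^m)$. Let $|W|_\rho$ be the larger of $\|DW\|_\rho$ and
$\|D(W^{-1})\|_\rho$. If $W$ has order $m$ and $0\le\lambda\le1$, then
$|W(\lambda s)|_\rho=|W|_{\lambda\rho}\le\lambda^m|W|_\rho$.

\begin{lemma}\label{lem:phys}
Suppose that $P\in\mathcal G$ has order $n+1$ and $\|DP\|_\rho\le1$. Suppose
that its image under (\ref{eq:sub}) is the Taylor series of a real-analytic
family of unitaries $P(s)$. If $2\beta\Lambda\le\rho$, then
$P(\beta/2)^\dagger\ket{\psi_\beta}$ is $\delta$-thermal with
$\delta=(2\beta\Lambda/\rho)^{n+1}$.
\end{lemma}

\begin{proof}
For a sum $\sum_YM_Y$ of operators supported on nonempty sets $Y$, call
$\max_i\sum_{Y\ni i}\|M_Y\|$ its strength. We claim that a bracket of degree
$m$ maps to a sum with $|Y|\le m+1$ and strength at most $4^{m-1}\Lambda^m$.
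This is clear for $m=1$. In a commutator of degrees $j$ and $k$, with $j+k=m$,
only overlapping supports contribute, and their unions have at most $m+1$
sites. A given site lies in the first support or in the second, so the strength
is at most $2(j+1)+2(k+1)\le4m$ times the product of the two strengths.
Division by $m$ proves the claim.

The Taylor series of $sP^\dagger P'$ thus converges for $0\le4\Lambda s\le\rho$.
By analyticity it equals $sP^\dagger P'$ there, and its strength is at most
$\frac14(4\Lambda s/\rho)^{n+1}$. The norm of a sum is at most $N$ times its
strength. The norm of its commutator with an operator $O$ supported on $Y$ is
at most $2|Y|\,\|O\|$ times its strength. Integrating
$\|P'\|=\|P^\dagger P'\|$ and
$(POP^\dagger)'=P[P^\dagger P',O]P^\dagger$ up to $s=\beta/2$ gives
(\ref{eq:thermal}).
\end{proof}

The flow is small in this norm. Put $\Gamma=-\sum_ac_aR_{\theta_a}$, and define
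$U\in\mathcal G$ by $U^{-1}U'=\Gamma y$, where
$y=U^{-1}x_0U=\sum_{m\ge1}s^{m-1}y_m$. By (\ref{eq:eta}), its image is the
Taylor series of the unitary in Lemma~\ref{lem:flow}. From $y'=[y,\Gamma y]$ we
obtain $y_1=x_0$ and
\[
(m-1)y_m=\sum_{j=1}^{m-1}[y_j,\Gamma y_{m-j}],\qquad
\|y_m\|\le\frac{16}5\sum_{j=1}^{m-1}\|y_j\|\,\|y_{m-j}\| .
\]
The partial sums $S_k=\sum_{m\le k}13^{-m}\|y_m\|$ obey
$S_{k+1}\le\frac1{13}+\frac{16}5S_k^2$, so $S_k\le\frac5{32}$ by induction.
Therefore
\begin{equation}\label{eq:Ubound}
\|DU\|_{1/13}\le\tfrac14 .
\end{equation}
Hastings~\cite{hastings} gave evidence that the series for a general
double-bracket flow diverges in large systems. That difficulty does not occur
here, because the charges stay bounded and $\Gamma$ is a bounded map.

\paragraph{Products.}
Conjugation by a small element costs only a small part of the radius.

\begin{lemma}\label{lem:prod}
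(a) Let $W$ have order $m$, and let $\|DW\|_\rho\le w<1$. If
$\rho'\le\rho\,e^{-w/[m(1-w)]}$, then
$\|W^{-1}AW\|_{\rho'}\le\|A\|_\rho/(1-w)$ for every series $A$.

(b) Let $W_i$ have order $m_i$, with $\|DW_i\|_\rho\le w_i$ and
$\sum_iw_i\le\frac12$. If $\rho'\le\rho\exp(-2\sum_iw_i/m_i)$, then
$\|D(W_1\cdots W_r)\|_{\rho'}\le2\sum_iw_i$. The same statement holds with
$|W|_\rho$ in place of $\|DW\|_\rho$ throughout.
\end{lemma}

\begin{proof}
(a) It suffices to take $A=s^kA_k$ with $\|A_k\|=1$. The series
$z=W^{-1}AW=\sum_js^jz_j$ satisfies $sz'=kz+[z,DW]$. Let
$\omega(s)=\sum_ls^l\omega_l$, with $\omega_l=\|(DW)_l\|$. By
(\ref{eq:bracket}),
\[
(j-k)\|z_j\|\le j\sum_{i<j}\|z_i\|\,\omega_{j-i}.
\]
Thus $\|z_j\|\le\mu_j$, where $\mu=s^k+\cdots=\sum_j\mu_js^j$ solves
$s\mu'-k\mu=s(\omega\mu)'$. Explicitly,
\[
\mu(s)=\frac{s^k}{1-\omega(s)}
\exp\Big(k\int_0^s\frac{\omega(t)}{1-\omega(t)}\frac{dt}t\Big).
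\]
For $t\le\rho$ we have $\omega(t)\le w(t/\rho)^m$, so the integral is at most
$w/[m(1-w)]$. Hence $\mu(\rho')\le\rho^k/(1-w)$.

(b) By (\ref{eq:D}), $D(W_1\cdots W_r)$ is the sum over $i$ of $DW_i$,
conjugated successively by $W_{i+1},\dots,W_r$. Apply (a) to each conjugation,
and use $\prod_i(1-w_i)^{-1}\le2$. For the last statement, apply this also to
$W_r^{-1}\cdots W_1^{-1}$.
\end{proof}

\section{Results}

We first consider short field pulses separated by evolution under $H$ or $-H$.
This is the standard QAOA circuit. A negative duration means that the
ferromagnetic and antiferromagnetic versions of the model are interchanged.

\begin{theorem}\label{thm:main}
For each $n\ge0$ there are an integer $L\le10^{12n}$, numbers
$t_1,\dots,t_L\in[-1,1]$, and multiples $\varphi_1,\dots,\varphi_L$ of $\pi/5$,
all depending only on $n$, with the following property. For every $N$, all
couplings, and every $\beta\ge0$ with $50\beta\Lambda\le1$, the state
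\begin{equation}\label{eq:seq}
e^{i\varphi_LX}e^{-it_L\beta H/2}\cdots
e^{i\varphi_1X}e^{-it_1\beta H/2}\ket\Omega
\end{equation}
is $\delta$-thermal with $\delta=(50\beta\Lambda)^{n+1}$.
\end{theorem}

The essential point is that the constant $50$ does not grow with $n$, while the
length grows only exponentially. For $\beta\Lambda<1/50$, total variation error
$\epsilon<1$ is therefore reached with
\begin{equation}\label{eq:cost}
L\le(N/\epsilon)^{\kappa},\qquad
\kappa=\frac{12\ln10}{\ln[1/(50\beta\Lambda)]},
\end{equation}
and with total interaction time at most $L\beta/2$. Local accuracy $\delta<1$
requires at most $\delta^{-\kappa}$ pulses, whatever the value of $N$.

For the proof, call a finite product of \emph{letters} $\exp(tsx_a)$, with
$|t|\le1$, a \emph{word}. We build words that cancel one bracket at a time,
using group commutators and an extrapolation of Suzuki's
type~\cite{suzuki,childs}. The task is to do this with uniform control of all
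higher orders.

\begin{lemma}\label{lem:word}
Let $T$ be a bracket of degree $m$, and let $|b|\le b_m:=10^{-8m-3}$. There is
a word $W$ with at most $12^{m-1}$ letters such that $DW=bs^mT+O(s^{2m})$ and
\[
\|DW-bs^mT\|_\rho\le|b|\rho^m/10\qquad\text{for all }\rho\le1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct a word $W_T$ with at most $4^{m-1}$ letters such
that
\[
|W_T|_1\le1,\qquad DW_T=\ell_ms^mT+O(s^{m+1}),\qquad
\ell_m=(16e^2)^{-(m-1)} .
\]
For $T=x_a$, take $\exp(sx_a)$. For $T=[T_1,T_2]/m$, with degrees $m_1$ and
$m_2$, put
\[
w_i=\frac{m_i}{4m},\qquad \lambda_i=e^{-2/m}w_i^{1/m_i},\qquad
V_i=W_{T_i}(\lambda_is),\qquad W_T=V_1V_2V_1^{-1}V_2^{-1}.
\]
At radius $e^{2/m}$ we have $|V_i|\le w_i$. Summed over the four factors,
$\sum w_i=\frac12$ and $2\sum w_i/m_i=2/m$. Lemma~\ref{lem:prod}(b) then gives
$|W_T|_1\le1$. Since
$V_i=1+\lambda_i^{m_i}\ell_{m_i}s^{m_i}T_i/m_i+\cdots$, the coefficient of
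$s^mT$ in $DW_T$ is
\[
\frac{m^2}{m_1m_2}\lambda_1^{m_1}\lambda_2^{m_2}\ell_{m_1}\ell_{m_2}
=\frac{\ell_{m_1}\ell_{m_2}}{16e^2}=\ell_m .
\]
The number of letters is at most $2(4^{m_1-1}+4^{m_2-1})\le4^{m-1}$.

\emph{Step 2.} By (\ref{eq:D}), $D$ is additive modulo $s^{2m}$ on elements of
order $m$. Starting from $W_T$, make the replacement
\[
W(s)\longrightarrow W(2^{-1/j}s)^2\,W(s)^{-1}
\qquad\text{for } j=m+1,\dots,2m-1 .
\]
For $m\le i<2m$, replacement $j$ multiplies the coefficient of $s^i$ in $DW$ by
$2^{1-i/j}-1$. So all degrees $m+1,\dots,2m-1$ are removed, and degree $m$ is
multiplied by
\[
\prod_{j=m+1}^{2m-1}(2^{1-m/j}-1)\ge\prod_{j=m+1}^{2m-1}\frac{(j-m)\ln2}{j}
=\frac{(\ln2)^{m-1}}{\binom{2m-1}{m}}\ge6^{-(m-1)} .
\]
The result is a product of $3^{m-1}$ factors $W_T(\lambda s)^{\pm1}$ with
$\lambda\le1$. At radius $1/6$ their norms sum to at most
$3^{m-1}6^{-m}\le1/6$. By Lemma~\ref{lem:prod}(b), the product has norm at most
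$1$ at radius $1/10<e^{-1/3}/6$. Replacing $s$ by $s/10$ gives a word
$\widetilde W$ with at most $12^{m-1}$ letters and
\[
|\widetilde W|_1\le1,\qquad
D(\widetilde W^{\pm1})=\pm\gamma s^mT+O(s^{2m}),\qquad
\gamma\ge10^{-m}(96e^2)^{-(m-1)}\ge10^{-4m}.
\]

\emph{Step 3.} Take $W=\widetilde W(\lambda s)^{\pm1}$, with the sign of $b$
and with $\lambda^m=|b|/\gamma\le1$. The terms of degree at least $2m$ have
norm at most $(\lambda\rho)^{2m}=b^2\rho^{2m}/\gamma^2\le10^{-3}|b|\rho^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We multiply $U$ on the right by words until the product $P$ has order $n+1$.
Along the way we adjust a radius $\rho$ so that $\nu=\|DP\|_\rho$ never
increases. Initially $P=U$ and $\rho=1/13$, so $\nu\le\frac14$ by
(\ref{eq:Ubound}).

At stage $m=1,\dots,n$ we have $DP=s^mA+O(s^{m+1})$. Write $A=\sum_Tc_TT$ with
$\sum_T|c_T|=\|A\|$, and split each $c_T$ into $\lceil|c_T|/b_m\rceil$ equal
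pieces $b$. For each piece, replace $P$ by $PW$, where $W$ is the word of
Lemma~\ref{lem:word} for $-b$ and $T$. Put
\[
a=|b|\rho^m,\qquad w=1.1\,a\le0.01,\qquad \rho'=\rho\,e^{-w/[m(1-w)]},
\]
and note that $\|DW\|_\rho\le w$. We estimate $D(PW)=W^{-1}(DP)W+DW$ at the new
radius $\rho'$.
\begin{itemize}
\item By Lemma~\ref{lem:prod}(a), the first term has norm at most
$\nu/(1-w)\le\nu+0.28\,a$. Its coefficient of degree $m$ equals that of $DP$.
\item Adding $-bs^mT$ lowers the norm of that coefficient by $|b|$. Indeed, the
remaining pieces represent what is left, and the triangle inequality shows that
this representation is still minimal. The total norm drops by
$|b|\rho'^{\,m}\ge0.98\,a$.
\item The other terms of $DW$ have degree greater than $m$ and add at most
$0.1\,a$.
\end{itemize}
So the step lowers $\nu$ by at least $a/2$. Since $\nu$ starts at or below
$\frac14$, the sum of $a$ over all steps of all stages is at most $\frac12$.
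Each step lowers $\ln\rho$ by at most $1.12\,a$. Hence, at all times,
\[
\rho\ge e^{-0.56}/13>1/25 .
\]
When all pieces have been used, $P$ has order $m+1$.

At the start of stage $m$ we have $\|A\|\le25^m/4$, so the stage has at most
$20^m+25^m/(4b_m)$ pieces. The total number of letters is at most
\[
\sum_{m=1}^n12^{m-1}\Big(20^m+\frac{25^m}{4b_m}\Big)
\le22\,(3\times10^{10})^n\le10^{12n}\qquad(n\ge1).
\]
We end with $P=UV^{-1}$, where $V$ is a word, $P$ has order $n+1$, and
$\|DP\|_{1/25}\le\frac14$. Nothing in the construction refers to $N$, $\beta$
or the couplings.

Under (\ref{eq:sub}), Lemma~\ref{lem:flow} gives
$V\ket\Omega=P^\dagger\ket{\psi_\beta}$. By Lemma~\ref{lem:phys}, this state is
$(50\beta\Lambda)^{n+1}$-thermal. Each letter maps to
$e^{-i\theta_aX/2}e^{-it\beta H/2}e^{i\theta_aX/2}$. Merging adjacent rotations
and dropping the first, which acts on $\ket\Omega$ as a phase, gives
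(\ref{eq:seq}).
\end{proof}

The rest of this section uses exactly the Hamiltonian (\ref{eq:ham}), with $H$
always on, its sign fixed, and $B(t)\ge0$. For many models the polynomial cost
survives.

\begin{corollary}\label{cor:fixed}
Fix $r$ and $c<1/50$. Suppose that $\beta\Lambda\le c$ and that the numbers
$|J_{ij}|$ and $|h_i|$ take at most $r$ distinct nonzero values. Then
(\ref{eq:ham}) creates the Boltzmann distribution to total variation error
$\epsilon$ in a time $\beta\,\mathrm{poly}(N/\epsilon)$, with
$0\le B(t)\le\beta^{-1}\mathrm{poly}(N/\epsilon)$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with error $\epsilon/3$. By Dirichlet's
approximation theorem, for each integer $q\ge1$ there is an integer
$1\le k\le q^r$ such that $k\beta/2$ times each of the $r$ values is within
$2\pi/q$ of a multiple of $2\pi$. Since $H$ has at most $N^2$ commuting terms,
$\|e^{-ik\beta H/2}-1\|\le2\pi N^2/q$. Replace every negative $t_j$ by
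$t_j+k\ge0$. Each $\varphi_j$ can be taken in $[0,\pi)$, and a pulse of height
$B$ applied with $H$ on differs from the ideal one by at most $\pi N\Lambda/B$.
The choices $q=\lceil6\pi N^2L/\epsilon\rceil$ and $B=3\pi NL/(\beta\epsilon)$
make the total error at most $\epsilon$.
\end{proof}

This covers the triangular antiferromagnet, $\pm J$ spin glasses, and every
translation-invariant model of finite range. For arbitrary couplings, including
the power-law chain, the first-order result of Ref.~\cite{gyhm} extends to all
orders, with no rescaling of the terms of $H$.

\begin{theorem}\label{thm:ramp}
For each $n\ge1$ there are constants $\tau_n$, $C_n$ and a smooth function
$f_n\ge0$ on $[0,\tau_n]$ with the following property. For every $N$, all
couplings and every $\beta>0$, the ramp $B(t)=\beta^{-1}f_n(t/\beta)$,
$0\le t\le\tau_n\beta$, takes $\ket\Omega$ to a $\delta$-thermal state with
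$\delta=C_n(\beta\Lambda)^{n+1}$.
\end{theorem}

The proof adapts Sussmann's use of symmetry in free nilpotent
groups~\cite{sussmann}. Terms that forward evolution cannot cancel are made
invariant under rotations about $x$, and then act on $\ket\Omega$ only as a
phase. We use Krener's theorem~\cite{krener} in the following form. If a set
generates the Lie algebra of a connected Lie group of dimension $d$, then for
some $y_1,\dots,y_d$ in the set, the map $F(u)=e^{u_1y_1}\cdots e^{u_dy_d}$ has
full rank at a point $u^0$ with positive coordinates.

\begin{proof}
Let $\mathcal G_n$ be the finite-dimensional Lie group $\mathcal G$ modulo
$s^{n+1}$. Let $\mathcal S\subset\mathcal G_n$ be the semigroup generated by
the elements $\exp(usx(\theta))$ with $u\ge0$, and let $\mathcal K$ be the
subgroup fixed by all $R_\varphi$. Both are invariant under rotations
$R_\varphi$ and under dilations $s\to\lambda s$ with $\lambda>0$. The
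$x(\theta)$ span $\LL_1$, so Krener's theorem provides a map $F$ into
$\mathcal S$, and $\sigma_0=F(u^0)$ is an interior point of $\mathcal S$.

\emph{Step 1: $\mathcal G_n=\mathcal S\mathcal K$.} We use induction on $n$,
the case $n=0$ being trivial. The subgroup $\mathcal N=\exp(s^n\LL_n)$ is
central, and the induction hypothesis gives
$\mathcal G_n=\mathcal S\mathcal K\mathcal N$. Let
\[
C=\{A\in\LL_n:\exp(s^nA)\in\mathcal S\mathcal K\}.
\]
The set $C$ is closed under addition because $\mathcal N$ is central. It is
also closed under positive multiples and rotations, and it contains every
rotation-invariant element of $\LL_n$. The sum of $2n+1$ equally spaced
rotations of any $A\in\LL_n$ is invariant. So if $A\in C$, then $-A$ is a sum
of $2n$ rotations of $A$ and an invariant element. Thus $C$ is a linear
subspace.

Now write $\sigma_0^{-1}=\sigma_1kz$, with $\sigma_1\in\mathcal S$,
$k\in\mathcal K$ and $z\in\mathcal N$. Then $z^{-1}k^{-1}=\sigma_0\sigma_1$ is
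an interior point of $\mathcal S$, so $C$ contains an open set. Therefore
$C=\LL_n$, and
$\mathcal G_n=\mathcal S\mathcal N\mathcal K
\subset\mathcal S\mathcal S\mathcal K\mathcal K=\mathcal S\mathcal K$.

\emph{Step 2: a smooth ramp.} Take $t=su$ and $B=f(u)/s$ for $0\le u\le\tau$,
and put $\theta(u)=-2\int_u^\tau f$. In the frame rotating with the field, the
final state is $V\ket\Omega$ up to a phase, where $V$ is the value at $u=\tau$
of the solution of
\[
dV/du=s\,x(\theta(u))V,\qquad V|_{u=0}=1 .
\]
Any product that defines an element of $\mathcal S$ can be approximated by such
a ramp. Hold $\theta$ constant for the required durations, and move it between
the required values modulo $2\pi$, and finally to $0$, with smooth nonnegative
pulses of width $\xi$. Each pulse inserts a factor $1+O(\xi)$ in
$\mathcal G_n$.

By Step 1, $F(u^0)\sigma=Uk$ for some $\sigma\in\mathcal S$ and
$k\in\mathcal K$. The map $u\mapsto F(u)\sigma$ is a local diffeomorphism at
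$u^0$. Its version with pulses of width $\xi$ is continuous, and converges to
it uniformly near $u^0$ as $\xi\to0$. By Brouwer's fixed-point theorem, this
version also takes the value $Uk$ when $\xi$ is small. We thus have a smooth
$f\ge0$, depending only on $n$, for which $V=Uk$ modulo $s^{n+1}$.

\emph{Step 3: the error.} Removing the lowest degree repeatedly, represent $k$
in $\mathcal G$ as $\prod_{m\le n}\exp(s^mk_m)$ with invariant $k_m\in\LL_m$.
Then $P=UkV^{-1}$ has order $n+1$. The element $V$ is a coefficientwise limit
of products of factors $\exp(\Delta u\,sx(\theta))$, with $\sum\Delta u=\tau$
and $\|x(\theta)\|\le5$. Lemma~\ref{lem:prod}(b) shows that $|V|_\rho\to0$ as
$\rho\to0$. A second application, with (\ref{eq:Ubound}), gives
$\|DP\|_{\rho_n}\le1$ for some $\rho_n>0$ that depends only on $n$.

The image of $k$ commutes with $Q$, so it multiplies $\ket\Omega$ by a phase.
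Hence $V\ket\Omega=P^\dagger\ket{\psi_\beta}$ up to a phase.
Lemma~\ref{lem:phys} applies when $2\beta\Lambda\le\rho_n$, and every state is
$2$-thermal. So $C_n=2(2/\rho_n)^{n+1}$ works for all $\beta$, with
$f_n(v)=2f(2v)$ and $\tau_n=\tau/2$.
\end{proof}

Finally, if the ramp may depend on the couplings and its length is not
restricted, there is no error at any temperature. This is an instance of the
classical fact that the orbit of an extremal weight state is preserved by the
complexified group~\cite{perelomov}. It is the finite-temperature counterpart
of the ground-state theorem of Ref.~\cite{tsvel}.

\begin{theorem}\label{thm:exact}
For all couplings, every finite $\beta\ge0$ and every $B_0>0$, there is a field
that switches finitely often between $0$ and $B_0$ and takes $\ket\Omega$
exactly to $\ket{\psi_\beta}$, up to a phase.
\end{theorem}

\begin{proof}
As a subalgebra of $\mathfrak u(2^N)$, $\mathfrak g$ is the direct sum of its
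center and a semisimple ideal $\mathfrak s$ whose connected group $G$ is
compact. By Lemma~\ref{lem:flow}, $U(\beta/2)=ge^z$ with $g\in G$ and $z$
central. Up to constants, the two available generators are $-iH$ and
$-i(H+2B_0Q)$. They generate $\mathfrak g$, so their projections generate
$\mathfrak s$. If a set generates the Lie algebra of a compact connected Lie
group, then every group element is a finite product of exponentials of its
members with nonnegative times~\cite{jurdjevic}. Choose such a product for $g$.
The physical propagator with the same times is $ge^{z'}$, with $z'$ central.
Central elements commute with $Q$, so $e^z$ and $e^{z'}$ multiply $\ket\Omega$
by phases.
\end{proof}

\section{Discussion}

None of the three theorems distinguishes ferromagnets from antiferromagnets,
and none assumes a spectral gap. Frustration therefore does not prevent a
uniform field from creating a thermal distribution. The failure observed in
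Ref.~\cite{lim} belongs to the ramps that were tested. Our ramps are not
monotone, and we make no claim that the exponential ramp is thermal.

The form of $\ket{\psi_\beta}$ also affects how such data should be read.
Suppose that $h_i=0$ and that the chain is reflection symmetric. A symmetric
eigenstate is then an equal superposition of $g=2$ or $g=4$ configurations, and
its population in $\ket{\psi_\beta}$ is $g\,e^{-\beta E}/\mathcal Z$. An
exactly thermal state thus shows two parallel branches, separated by $\ln2$, in
a logarithmic plot of population against energy. An excited state with $g=4$
can even be more populated than a ground state with $g=2$. Ref.~\cite{lim}
reports both an inversion and two branches, and associates the branches with
superpositions of two and four configurations. The factor $g$ should be divided
out before these features are counted as nonthermal. We have not reanalyzed
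those data.

The proofs of the theorems use only that $Q$ is a sum of on-site projectors
with a unique null vector, and that $H$ is a sum of one- and two-site terms of
strength $\Lambda$. They therefore also apply to quantum Gibbs states. Let each
site be a pair of spins, let $Q$ count the pairs that are not in a fixed Bell
state, and let $H$ be any two-body Hamiltonian acting on the first spins of the
pairs. Then $\ket{\psi_\beta}$ is the thermofield double, whose reduced state
is $e^{-\beta H}/\mathcal Z$. With $X$ replaced by $N-2Q$,
Theorem~\ref{thm:main} gives a polynomial bound and Hamiltonian-independent
angles for alternating circuits of the type studied variationally by Wu and
Hsieh~\cite{wu}.

The temperature range in Theorem~\ref{thm:main} is expected to be optimal up to
a constant factor. Approximating the partition function of the antiferromagnet
on $d$-regular graphs is NP-hard, under randomized reductions, when
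$\tanh(\beta|J|)>1/(d-1)$~\cite{sly}. This threshold tends to $\beta\Lambda=1$
as $d$ grows. Efficiently computable sequences that worked for all
$\beta\Lambda\le c$, with $c>1$, would thus imply
$\mathrm{NP}\subseteq\mathrm{BQP}$, by the usual reduction from counting to
sampling.

The results have clear limits. The constants $50$ and $10^{12}$ are not
optimized, and the sequences in the proof are much too long for present
experiments. The gain over Refs.~\cite{ge,rouze} lies in the controls that are
needed, not in the gate count, and we claim no speedup over classical sampling.
We have not estimated $\tau_n$ and $C_n$ in Theorem~\ref{thm:ramp}, nor the
duration in Theorem~\ref{thm:exact}. For the power-law chain, our polynomial
bound requires the ability to reverse the sign of $H$, which is not part of the
protocol of Ref.~\cite{lim}. Whether polynomial time suffices for that chain
with a fixed sign remains open.

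\section{Conclusion}

We have shown that diabatic driving by a uniform transverse field can create
the thermal distribution of any Ising model. With a fixed interaction, the
distribution can be made exact for given couplings, or correct to any order in
$\beta$ for all couplings at once. With a reversible interaction, or with a
bounded number of coupling magnitudes, arbitrary accuracy is reached in
polynomial time for $\beta\Lambda<1/50$. In the coupling-independent protocols,
the temperature is set simply by rescaling one fixed waveform in time. The
conditions at each order involve only the free Lie algebra, so a search for
short ramps of second or third order would have to be done only once, and its
result would apply to every chain.

\end{document}
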